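# A short proof of the Adem–Pakianathan theorem on central Frattini extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adem and Pakianathan computed the mod $p$ cohomology of the central extensions $G$ of elementary abelian $p$-groups whose $k$-invariants span a space containing the Bocksteins of all one-dimensional classes. We prove their theorem by writing down a ring homomorphism $H^*(G)\to\mathbb F_p[\zeta_1,\dots,\zeta_v]\otimes H^*(M)$ and making one comparison of spectral sequences. The proof uses only textbook facts and applies to more primes. Two supplements determine the ring structure of $H^*(M)$ and show that some restriction on $p$ is necessary.

## 1. The theorem

Let $p$ be an odd prime. Cohomology has coefficients in $\mathbb F=\mathbb F_p$, and $\beta$ is the Bockstein. Let
$$1\to V\to G\to W\to 1$$
be a central extension, where $V$ and $W$ are elementary abelian $p$-groups of ranks $v$ and $w$. Put $r=v-w$ and write
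$$H^*(W)=\Lambda(e_1,\dots,e_w)\otimes\mathbb F[b_1,\dots,b_w],\qquad b_i=\beta e_i .$$
The extension class is a linear map $H^1(V)\to H^2(W)$. As in [AP], we assume that its image has a basis
$$b_1,\dots,b_w,\ q_1,\dots,q_r\qquad\text{with } q_j\in\Lambda^2(e_1,\dots,e_w).$$

**Theorem.**

(a) Every element of order $p$ in $G$ is central.

(b) There is an isomorphism of graded algebras
$$H^*(G)\cong\mathbb F[\zeta_1,\dots,\zeta_v]\otimes H^*(M),$$
where $|\zeta_i|=2$ and $M$ is the total space of an $r$-torus bundle over a $w$-torus.

(c) If $p>r$ or $p\ge w$, then the Lyndon–Hochschild–Serre (LHS) spectral sequence of the extension collapses at $E_3$, and
$$H^*(G)/(\zeta_1,\dots,\zeta_v)\cong\operatorname{Tor}_{\mathbb F[c_1,\dots,c_r]}\bigl(\Lambda(e_1,\dots,e_w),\mathbb F\bigr),$$
where $|c_j|=2$ and $c_j$ acts by $q_j$.

With the stronger hypothesis $p>r+1$ in (c), this is the main theorem of Adem and Pakianathan [AP]. As in their paper, the isomorphism in (c) comes from the collapse. It is an isomorphism of graded vector spaces, and of algebras after passing to the associated graded.

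### Previous work

The only proof of the whole theorem that I know is the original one. It writes $G$ as a quotient of a torsion-free nilpotent group $\Gamma=\pi_1M$. For (b), it computes the cohomology of two auxiliary subgroups of $\Gamma$, proves that an action on cohomology is trivial, and shows that certain transgressions form a regular sequence. It then invokes Weigel's splitting theorem for $p$-central groups [W]. For (c), it invokes the theorem of Lambe and Priddy on nilmanifolds [LP], with the bound of Cenkl and Porter [CP].

Related structure theorems were later proved by Minh and Symonds [MS] and by Kuhn [K]. A short weight argument for the collapse in the torsion-free case appears in Farb, Kisin and Wolfson [FKW, Lemma 3.1.6]. It can replace [LP] and [CP], but it leaves the passage from $G$ to $\Gamma$ unchanged.

### What is new

The new step is that passage (Step 2 below). We define the isomorphism in (b) directly from the multiplication map $V\times\Gamma\to G$. On the $E_2$-page, it just discards an acyclic tensor factor. This one observation gives the ring splitting and also identifies the spectral sequence of $G$ from $E_3$ onwards. No auxiliary subgroups, regular sequences or splitting theorems are needed.

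The group $\Gamma$ is taken from [AP]. The idea of exploiting multiplication by a central subgroup goes back to Broto and Henn [BH]. Step 3 is the weight argument found in [FKW], written out in full. It accounts for the larger range in (c). For the universal extension $U(n,p)$ of [AP], the condition $p\ge n$ suffices in place of $p>\binom n2+1$.

**Section 2 is the entire proof of the Theorem.** The remaining sections are supplements that it does not use. Section 3 shows that for $p>r+1$ the isomorphism in (c) can be chosen multiplicative. Section 4 shows that, for every odd $p$, the collapse fails for some $G$.

## 2. The proof

We use the following standard facts about the LHS spectral sequence of a central extension with finitely generated kernel $A$ and quotient $Q$ (see [HS], [Mc]).

- It is natural and multiplicative, and $E_2=H^*(Q)\otimes H^*(A)$.
- The differential $d_2\colon H^1(A)\to H^2(Q)$ is the extension class, up to a conventional sign that we take to be $+$.
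- The Bockstein of a transgressive class is transgressive. In particular, $d_2$ vanishes on $\beta H^1(A)$.

### Step 1. Coordinates, and part (a)

Let $y_1,\dots,y_w,x_1,\dots,x_r$ be the basis of $H^1(V)$ that the extension class sends to $b_1,\dots,b_w,q_1,\dots,q_r$. Choose integers $a_{jkl}$ with $q_j=\sum_{k<l}a_{jkl}e_ke_l$. Define a bilinear map $B=(B_1,\dots,B_r)$ by $B_j(u,u')=\sum_{k<l}a_{jkl}u_ku'_l$. The formula
$$(u,z)(u',z')=\bigl(u+u',\ z+z'+B(u,u')\bigr)\tag{1}$$
defines a group structure on each of
$$G_0=(\mathbb Z/p^2)^w\times(\mathbb Z/p)^r,\qquad \Gamma=\mathbb Z^w\times\mathbb Z^r,\qquad \Gamma_{\mathbb R}=\mathbb R^w\times\mathbb R^r .$$

Identify $V$ with the central subgroup $\{(py,x)\}$ of $G_0$. The quotient is $W$. Consider the section that lifts each coordinate of $W$ to $\{0,\dots,p-1\}$ and has $z=0$. The $y_i$-component of its cocycle is the carry in the $i$-th coordinate, which represents $b_i$. The $x_j$-component is $B_j$, which represents $q_j$. So $G_0$ and $G$ have the same extension class, and we may take $G=G_0$.

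Since $p$ is odd, in $G$ we have
$$(u,z)^p=\bigl(pu,\ pz+\tbinom p2B(u,u)\bigr)=(pu,0).$$
Thus every element of order $p$ lies in $V$. This proves (a).

The manifold $M=\Gamma\backslash\Gamma_{\mathbb R}$ is a principal $\mathbb R^r/\mathbb Z^r$-bundle over $\mathbb R^w/\mathbb Z^w$. Its universal cover $\Gamma_{\mathbb R}$ is contractible, so $H^*(M)=H^*(\Gamma)$. For the central extension $\mathbb Z^r\to\Gamma\to\mathbb Z^w$, the page $(E_2(\Gamma),d_2)$ is the Koszul complex
$$\mathcal K=\Lambda(e_1,\dots,e_w)\otimes\Lambda(x_1,\dots,x_r),\qquad de_i=0,\quad dx_j=q_j .$$
This complex is the Koszul resolution of $\mathbb F$ over $\mathbb F[c_1,\dots,c_r]$, tensored over that ring with $\Lambda(e_1,\dots,e_w)$. Hence $H(\mathcal K)$ is the Tor term in (c).

### Step 2. One comparison, and part (b)

Let $S=\mathbb F[\beta y_1,\dots,\beta y_w,\beta x_1,\dots,\beta x_r]$. Let $\rho\colon H^*(V)\to S$ be the algebra map that kills $H^1(V)$ and is the identity on $S$. Let $\pi\colon\Gamma\to G$ be reduction of coordinates. Since $V$ is central,
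$$\mu\colon V\times\Gamma\to G,\qquad \mu(a,\gamma)=a\,\pi(\gamma),$$
is a homomorphism. We claim that the algebra map
$$\Phi\colon H^*(G)\xrightarrow{\ \mu^*\ }H^*(V)\otimes H^*(\Gamma)\xrightarrow{\ \rho\otimes1\ }S\otimes H^*(\Gamma)$$
is an isomorphism.

The homomorphism $\mu$ is a map of central extensions:
$$\begin{array}{ccccc}
V\times\mathbb Z^r&\longrightarrow&V\times\Gamma&\longrightarrow&\mathbb Z^w\\
\downarrow&&\downarrow&&\downarrow\\
V&\longrightarrow&G&\longrightarrow&W.
\end{array}$$
The top row is the product of $V\to V\to1$ with $\mathbb Z^r\to\Gamma\to\mathbb Z^w$. By the Künneth formula, its spectral sequence is $H^*(V)\otimes E_s(\Gamma)$, with differential $1\otimes d_s$. Therefore $(\rho\otimes1)\mu^*$ gives a map of spectral sequences
$$\Phi_s\colon E_s(G)\to S\otimes E_s(\Gamma)$$
converging to $\Phi$.

In $E_2(G)$ we have $d_2y_i=b_i$, $d_2x_j=q_j$ and $d_2S=0$. So, as a differential algebra,
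$$E_2(G)=\mathcal A\otimes S\otimes\mathcal K,\qquad\text{where}\quad \mathcal A=\bigotimes_{i=1}^w\bigl(\Lambda(y_i)\otimes\mathbb F[b_i]\bigr),\quad dy_i=b_i .$$
Since $d(y_ib_i^n)=b_i^{n+1}$, we have $H(\mathcal A)=\mathbb F$.

On the quotient groups, $\mu^*e_i=e_i$. On the kernels, $\mu^*y_i=y_i\otimes1$ and $\mu^*x_j=x_j\otimes1+1\otimes x_j$. The Bockstein vanishes on the cohomology of a free abelian group. After applying $\rho$, we find that $\Phi_2$ kills $y_i$ and $b_i$, and fixes $e_i$, $x_j$, $\beta y_i$ and $\beta x_j$.

Thus $\Phi_2$ is the augmentation $\mathcal A\to\mathbb F$ tensored with the identity of $S\otimes\mathcal K$. It induces an isomorphism on cohomology, and so
$$\Phi_s\colon E_s(G)\xrightarrow{\ \cong\ }S\otimes E_s(\Gamma)\qquad\text{for }3\le s\le\infty.\tag{2}$$
The filtrations are finite in each degree, so $\Phi$ is an isomorphism. Let $\zeta_1,\dots,\zeta_v$ be the preimages under $\Phi$ of the generators of $S$. This proves (b), and gives $H^*(G)/(\zeta_1,\dots,\zeta_v)\cong H^*(\Gamma)$.

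### Step 3. Weights, and part (c)

Let $\lambda\in\mathbb Z$ be a primitive root modulo $p$. By (1), the map $(u,z)\mapsto(\lambda u,\lambda^2z)$ is an endomorphism of $\Gamma$ preserving $\mathbb Z^r$. It acts as the scalar $\lambda^{m+2n}$ on $E_2^{m,n}(\Gamma)=\Lambda^m(e)\otimes\Lambda^n(x)$, and hence on every $E_s^{m,n}(\Gamma)$. It commutes with
$$d_s\colon E_s^{m,n}(\Gamma)\to E_s^{m+s,\,n-s+1}(\Gamma),$$
so $(\lambda^{s-2}-1)\,d_s=0$. Thus $d_s=0$ for $3\le s\le p$.

The spectral sequence is concentrated in $0\le m\le w$ and $0\le n\le r$. A nonzero $d_s$ with $s\ge p+1$ therefore requires both $w\ge p+1$ and $r\ge p$, which the hypothesis of (c) excludes. Hence $E_\infty(\Gamma)=E_3(\Gamma)=H(\mathcal K)$.

By (2), the spectral sequence of $G$ also collapses at $E_3$. Moreover, $H^*(G)/(\zeta_1,\dots,\zeta_v)\cong H^*(\Gamma)$ has associated graded algebra $H(\mathcal K)$, which is the Tor term. This proves (c). ∎

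## 3. Supplement: the ring structure

A collapse determines products only up to filtration. Throughout the range considered in [AP], we can remove this ambiguity.

**Proposition 1.** If $p>r+1$, then $H^*(\Gamma)\cong H(\mathcal K)$ as graded algebras. Hence the isomorphism in (c) can be chosen to be one of algebras.

*Proof.* Regard (1) as the law of an algebraic group over $\mathbb F$. Let $C$ be its differential algebra of normalized polynomial cochains. Thus $C^n=\mathfrak m^{\otimes n}$, where $\mathfrak m=(u,z)\subset\mathbb F[u,z]$.

Give $u_k$ and $e_k$ weight $1$, and give $z_j$ and $x_j$ weight $2$. Define the *excess* to be the weight minus the cohomological degree. It is nonnegative, and the differentials lower it by one.

There are two maps of differential algebras:

- evaluation, $\mathrm{ev}\colon C\to C^*(\Gamma;\mathbb F)$;
- the linear part, $\nu\colon C\to\mathcal K$, given by $u_k\mapsto e_k$, $z_j\mapsto-x_j$ and $\mathfrak m^2\mapsto0$.

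The map $\nu$ commutes with $d$ because $dz_j=-B_j$, and because the bilinear part of $df$ is symmetric for $f\in\mathfrak m^2$.

**Lifting classes to $C$.** Let $F^mC^n$ consist of the cochains of total $z$-degree at most $n-m$. These vanish whenever more than $n-m$ arguments lie in $\mathbb Z^r$. So $\mathrm{ev}$ carries this filtration into the multiplicative filtration defining the LHS spectral sequence [HS, Ch. II].

The $E_2$-term for $C$ is the cohomology of the additive group $\mathbb G_a^{\,v}$. By [J, I.4.27], this is a free graded-commutative algebra. Each coordinate $t$ contributes generators $t^{p^i}$ of degree one, for $i\ge0$. It also contributes one generator of degree two and polynomial degree $p^i$, for each $i\ge1$. The only generators of excess at most $2p-3$ are therefore
$$u_k,\qquad z_j,\qquad u_k^p,\qquad \omega_k=\frac{(u_k+u_k')^p-u_k^p-(u_k')^p}{p},$$
of excess $0$, $1$, $p-1$ and $p-2$ respectively. The cochains $u_k^p$ and $\omega_k$ are cocycles killed by $\nu$. It follows that
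$$E_3(C)=H(\mathcal K)\otimes\Lambda(u_1^p,\dots,u_w^p)\otimes\mathbb F[\omega_1,\dots,\omega_w]\quad\text{in excess}\le2p-4.\tag{3}$$

A class $\alpha\in H^{m,n}(\mathcal K)$ has excess $n\le r\le p-2$. Its differentials have excess $n-1\le p-3$. By (3), everything of that excess lies in row $n-1$. So $d_s\alpha=0$ for $s\ge3$, and $\alpha$ lifts to a class $\tilde\alpha\in H(C)$ of excess $n$ with $\nu\tilde\alpha=\alpha$.

Choose these lifts linearly and put $\theta(\alpha)=\mathrm{ev}(\tilde\alpha)$. The leading term of $\theta(\alpha)$ in $E_\infty(\Gamma)=H(\mathcal K)$ is $\alpha$, up to a sign depending only on the bidegree. So $\theta\colon H(\mathcal K)\to H^*(\Gamma)$ is a linear isomorphism. We show that it is multiplicative.

**Derivations.** Fix $k$. Let $g_t=(t\varepsilon_k,0)$, where $\varepsilon_k$ is the $k$-th basis vector and $t$ is an indeterminate of weight $1$. Put $\kappa(g)=g_t^{-1}gg_t$. The usual homotopy for conjugation,
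$$(hf)(\gamma_1,\dots,\gamma_{n-1})=\sum_{i=0}^{n-1}(-1)^if(\gamma_1,\dots,\gamma_i,\,g_t,\,\kappa\gamma_{i+1},\dots,\kappa\gamma_{n-1}),$$
satisfies
$$dh+hd=\kappa^*-1,\qquad h(ff')=h(f)\,\kappa^*f'+(-1)^{|f|}f\,h(f').\tag{4}$$

Let $\iota$ be the odd derivation $\partial/\partial e_k$ of $\mathcal K$, and let $L=d\iota+\iota d$. Then $Le_i=0$ and $Lx_j=\iota q_j$. The ideal $J=(\iota q_1,\dots,\iota q_r)$ is generated by $r$ elements of degree one, so
$$L^i\mathcal K\subset J^i\qquad\text{and}\qquad J^{r+1}=0.$$
By (1), $\kappa$ induces $x_j\mapsto x_j+t\,\iota q_j$ on linear parts. Hence $\nu\kappa^*=\sum_{i=0}^{r}t^iL^i\nu/i!$.

Write $\nu h=\sum_{i\ge1}t^ih_i$. By (4), $dh_p+h_pd=0$. For cocycles $f$ and $f'$, (4) also gives
$$h_p(ff')-h_p(f)\,\nu f'-(-1)^{|f|}\nu f\,h_p(f')=\sum_{i=1}^{p-1}h_i(f)\,\frac{L^{p-i}\nu f'}{(p-i)!}.$$
In the $i$-th summand, $L^{p-i}\nu f'$ is a coboundary. Also $h_i(f)$ differs from $L^{i-1}\iota\nu f/i!$ by a cocycle, since both have coboundary $L^i\nu f/i!$. So, modulo coboundaries, the summand lies in $J^{i-1}J^{p-i}=J^{p-1}=0$.

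Thus $h_p$ induces a derivation $D_k\colon H(C)\to H(\mathcal K)$ along $\nu$. It lowers excess by $p-1$, so it kills every $\tilde\alpha$ and every $\omega_l$. Directly from the definition, $D_k(u_l^p)=\delta_{kl}$.

**Products.** Let $\alpha,\alpha'\in H(\mathcal K)$ be bihomogeneous. The product $\tilde\alpha\tilde\alpha'$ has excess at most $2r\le2p-4$. By (3), we can write
$$\tilde\alpha\tilde\alpha'=\tilde\eta_0+\sum_ku_k^p\,\tilde\eta_k+\sum_k\omega_k\chi_k,\qquad \eta_0,\eta_k\in H(\mathcal K),\quad\chi_k\in H(C).$$
Applying $\nu$ gives $\eta_0=\alpha\alpha'$. Applying $D_k$ gives $\eta_k=0$ for $k\ge1$. Finally, $\mathrm{ev}(\omega_k)$ is the coboundary of the function $(u_k-u_k^p)/p \bmod p$ on $\Gamma$. Applying $\mathrm{ev}$ therefore gives $\theta(\alpha)\theta(\alpha')=\theta(\alpha\alpha')$. ∎

## 4. Supplement: the collapse can fail

**Proposition 2.** For every odd prime $p$ there is an extension as in Section 1, with $r=4p-2$ and $w=4p$, whose LHS spectral sequence does not collapse at $E_3$.

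*Proof.* Let $\mathcal O$ be a commutative ring, free of rank two over $\mathbb Z$, with $\mathcal O/p=\mathbb F_{p^2}$. Put $N=2p-1$. In (1), take
$$\mathbb Z^w=\mathcal O\oplus\mathcal O^N,\qquad\mathbb Z^r=\mathcal O^N,\qquad B\bigl((t,u),(t',u')\bigr)=tu'.$$
The map $B$ is onto modulo $p$, so the $q_j$ are linearly independent. By (2), it suffices to show that the spectral sequence of $\Gamma$ does not collapse at $E_3$.

Extend coefficients to $\mathbb F_{p^2}$. Let $e,f_j,\xi_j$ be the reductions modulo $p$ of the $\mathcal O$-valued coordinates $t,u_j,z_j$. Then $d_2\xi_j=ef_j$. Define classes $\sigma_i$ by
$$\prod_{j=1}^N(\xi_j+Xf_j)=\sum_iX^i\sigma_i .$$
Differentiating in $X$ gives $d_2\sigma_i=(i+1)e\,\sigma_{i+1}$. So $\sigma_{p-1}$ is a $d_2$-cocycle.

Suppose the spectral sequence collapses at $E_3$. Lift $\sigma_{p-1}$ to $H^N(\Gamma)$ and restrict it to the abelian normal subgroup $\{t=0\}$. The cohomology of this subgroup is exterior on the $f_j$, the $\xi_j$ and their Frobenius conjugates. Set the conjugates to zero. We obtain an element
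$$\sigma=\sigma_{p-1}+(\text{terms with more than }p-1\text{ factors }f_j)\in\Lambda^N(f,\xi).$$

Since $\sigma$ comes from $\Gamma$, it is invariant under conjugation. That is, it is fixed by $\xi_j\mapsto\xi_j+tf_j$ for every $t\in\mathbb F_{p^2}$. Write this substitution as $\sum_{i=0}^Nt^iT_i$, where $T_i$ raises the number of factors $f_j$ by $i$. As $N<p^2$, invariance forces $T_p\sigma=0$. Taking the lowest term gives $T_p\sigma_{p-1}=0$. But by Lucas's theorem,
$$T_p\sigma_{p-1}=\tbinom{2p-1}{p}\sigma_{2p-1}=f_1\cdots f_N\ne0,$$
a contradiction. ∎

**Remark.** The preprint [GGG] asserts that a solvable saturable pro-$p$ group and its Lie algebra have the same mod $p$ Betti numbers. Applied to the pro-$p$ completion of $\Gamma$, this would give $\dim H^*(\Gamma)=\dim H(\mathcal K)$, and hence (c), for all odd $p$. Proposition 2 shows that the assertion does not hold in that generality.
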